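\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{\bf Remark}
\newtheorem{definition}{\bf Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Sf}{sf}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\cip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Magnetic confinement for Dirac operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a magnetic field alone can confine a Dirac particle to any open subset of $\R^n$, $n\ge3$. There is a smooth field, bounded by a fixed power of the inverse distance to the boundary, for which the Dirac and Pauli operators are essentially self-adjoint and the classical motion is complete. On an arbitrary Riemannian manifold of dimension at least three, a generic magnetic potential is confining. The fields are built from magnetic links lying on surfaces, and the curves along which they may leak are made long by coiling. A spectral flow argument shows that a confining field on a Euclidean domain never produces a discrete spectrum. For the whole space this is the conjecture of Helffer, Nourrigat and Wang.
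\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{PSS} Portmann, Sok and Solovej studied Dirac operators whose magnetic field is carried by a link. They found that spinors of bounded energy can collapse onto a field line, where they obey a one-dimensional Dirac equation. Coiling the line inside a thin tube changes this effective equation. They also found that a path of fields whose endpoints are gauge equivalent can carry spectral flow.

We apply these ideas to a different question. Let $\Omega\subset\R^n$ be open, let $A$ be a smooth real one-form on $\Omega$, and consider
\[
D_A=\sum_{j=1}^n\sigma_j(-i\partial_j+A_j)\qquad\text{on } C_c^\infty(\Omega),
\]
where the $\sigma_j$ are anticommuting Hermitian matrices with $\sigma_j^2=1$. The field $dA$ is called \emph{confining} if $D_A$ is essentially self-adjoint. The particle then stays in $\Omega$ without any boundary condition. Which domains carry a confining field?

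The natural attempt in dimension three is a strong field tangent to surfaces parallel to $\partial\Omega$. Unless these surfaces are tori, such a field vanishes somewhere on each of them. Its zeros typically form curves which lead to the boundary, and spinors may collapse onto these curves and travel along them. We do not remove the curves. We coil them until they are too long to be traversed.

\subsection{Overview}
Write $\delta(x)=\dist(x,\R^n\setminus\Omega)$. For particles without spin, Colin de Verdi\`ere and Truc \cite{CT} proved confinement under lower bounds of the form $|dA|\ge(1+\eta)\delta^{-2}$. Their proof uses the zero-point energy of the field as a barrier. For spin $\frac12$ the Zeeman term cancels this energy.

Nenciu, Nenciu and Obermeyer \cite{NNO} confined Dirac particles by Lorentz scalar potentials, and in dimension two by magnetic fields of size $\delta^{-2}$. The latter result rests on the supersymmetry of the planar operator and leaves higher dimensions open. Examples with a continuous symmetry can be approached by separating variables, but we know of no result for a general domain in dimension $n\ge3$. For classical particles, Martins obtained confinement in planar and in toroidal domains \cite{Ma1,Ma2}.

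A second question concerns the spectrum. Without spin, a growing field can make the resolvent compact \cite{AHS}. Helffer, Nourrigat and Wang \cite{HNW} studied the essential spectrum of the Dirac operator on $\R^2$ and $\R^3$ under conditions on the derivatives of the field, and conjectured that its resolvent is never compact. See \cite[Chapter~7]{Th} and \cite{CG} for further results under hypotheses on the field.

\subsection{Main results}
Our main theorem answers the first question for all domains.

\begin{theorem}[Confinement]\label{thm:main}
For every $n\ge3$ there are constants $C$ and $p$ with the following property. On every open set $\Omega\subsetneq\R^n$ there is a smooth real one-form $A$ with
\[
|A|+|dA|\le C\delta^{-p}
\]
such that:
\begin{enumerate}
\item the Dirac operator $D_A$ is essentially self-adjoint on $C_c^\infty(\Omega)$;
\item the Pauli operator $D_A^2$ is essentially self-adjoint on $C_c^\infty(\Omega)$;
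\item every solution of the Lorentz equation $\ddot x^\flat=-\iota_{\dot x}dA$ exists in $\Omega$ for all time.
\end{enumerate}
\end{theorem}

Nothing is assumed on the topology of $\Omega$ or the regularity of its boundary. Statement (1) persists when a mass, or any bounded Hermitian potential, is added. We do not determine the best exponent $p$, see Remark~\ref{rem:open}.

Without a growth condition, confinement is the typical behaviour.

\begin{theorem}[Generic confinement]\label{thm:generic}
Let $M$ be a connected Riemannian manifold without boundary, of dimension $n\ge3$ and not necessarily complete. Let $D$ be a Dirac operator on $M$ as in Section~\ref{sec:summary}. Give the space of smooth real one-forms the topology of $C^\infty$-convergence on compact sets. For all $A$ in a dense $G_\delta$ set, every power $D_A^N$, $N\ge1$, is essentially self-adjoint on $C_c^\infty(M)$.
\end{theorem}

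In Section~\ref{sec:sf} we show that spectral flow prevents a confined particle from having discrete spectrum.

\begin{theorem}[Essential spectrum]\label{thm:ess}
Let $n\ge2$ and let the $\sigma_j$ act irreducibly. There is a constant $c_n$ with the following property. Assume that $\Omega\subset\R^n$ contains a ball of radius $r$ and that $D_A$ is essentially self-adjoint on $C_c^\infty(\Omega)$. Then
\[
\spec_{\rm ess}(\overline{D_A})\cap[E-c_n/r,\,E+c_n/r]\ne\emptyset
\]
for every $E\in\R$ if $n$ is odd, and for $E=0$ if $n$ is even.
\end{theorem}

On $\R^n$ the operator $D_A$ is always essentially self-adjoint \cite{Ch}, and we can let $r\to\infty$.

\begin{corollary}\label{cor:HNW}
For every smooth $A$ on $\R^n$, the essential spectrum of $\overline{D_A}$ is $\R$ if $n$ is odd, and contains $0$ if $n$ is even. In particular the conjecture of Helffer, Nourrigat and Wang holds, with or without mass.
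\end{corollary}

The use of gauge loops to bound spectral gaps is due to Vafa and Witten \cite{VW}. Corollary~\ref{cor:HNW} can also be deduced from Roe's coarse index theory \cite{Roe}, although we have not seen this consequence recorded. That deduction uses completeness and does not cover the domains of Theorem~\ref{thm:main}.

Two other borrowed ideas enter the proofs. Proposition~\ref{prop:flux} is an operator form of the classical guiding centre approximation. The coiling of \cite[Appendix~A]{PSS} is iterated here by means of Smale's solenoid map \cite{Sm}, and we exploit the length of the coil rather than its writhe. No theorem of \cite{PSS} is needed as an input.

\subsubsection*{\bf Convention:}
Inner products are linear in the second variable. Bundles are omitted from the notation for function spaces. The constant $C$ may change from line to line.

\section{Dirac operators with magnetic fields -- a summary}\label{sec:summary}

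\subsection{Dirac operators}
Let $M$ be a Riemannian manifold. We are given a Hermitian bundle with a metric connection $\nabla$ of curvature $R$. We are also given a parallel linear map $\sigma$ from $T^*M$ to its Hermitian endomorphisms, with $\sigma(\xi)^2=|\xi|^2$, and a smooth Hermitian endomorphism $V$. For a smooth real one-form $A$ we set
\[
\nabla^A=\nabla+iA,\qquad D_A=-i\sum_j\sigma(e^j)\nabla^A_{e_j}+V,\qquad D=D_0,
\]
where $(e_j)$ is a local orthonormal frame. On Euclidean domains the bundle is trivial and $V=0$.

The Lichnerowicz formula \cite[Section~II.8]{LM} reads
\begin{equation}\label{eq:lich}
(D_A-V)^2=(\nabla^A)^*\nabla^A+\mathcal R_A,\qquad |\mathcal R_A|\le C(|R|+|dA|).
\end{equation}
The curvature of $\nabla^A$ is $R+i\,dA$. Computing in a frame which is parallel at a given point, we get for every vector field $Y$
\begin{equation}\label{eq:comm}
[D_A,\nabla^A_Y]=-\sigma(\iota_YdA)-i\sum_j\sigma(e^j)\big(\nabla^A_{\nabla_{e_j}Y}+R(e_j,Y)\big)-\nabla_YV.
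\end{equation}

\subsection{The current}
The current of a smooth spinor $\psi$ acts on real one-forms by
\[
J_\psi(\omega)=\int_M\cip{\psi}{\sigma(\omega)\psi}.
\]
Since $[D_A,u]=-i\sigma(du)$, every real $u\in C_c^\infty(M)$ satisfies
\begin{equation}\label{eq:cont}
J_\psi(du)=2\im\cip{u\psi}{D_A\psi}_{L^2}.
\end{equation}
Suppose that $M=\Omega\subset\R^n$ and $\psi,D_A\psi\in L^2$. Then \eqref{eq:cont} also holds when $u$ and $du$ are bounded and $\supp u$ has positive distance from $\partial\Omega$. This follows by inserting a cut-off $\varrho(x/L)$ and letting $L\to\infty$.

Let $\chi$ be a function of either kind. Let $H$ be a self-adjoint operator on $L^2(M)$ which acts as $D_A$, in the sense of distributions, near $\supp\chi$. Take $z\notin\R$ and $f\in C_c^\infty(M)$ with $\chi=1$ on $\supp f$. The spinor $\psi=(H-z)^{-1}f$ is smooth near $\supp\chi$. As $\cip{\psi}{H\psi}$ is real, $\im\cip\psi f=-\im z\,\norm\psi^2$, and \eqref{eq:cont} gives
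\begin{equation}\label{eq:leak}
J_\psi(d\chi)=-2\im z\int_M(1-\chi)|\psi|^2 .
\end{equation}

\section{Magnetic walls}\label{sec:walls}

\subsection{Definition and existence}

\begin{definition}
Let $Z\subset M$ be closed. A \emph{wall in $Z$ of permeability $\eps$} is a triple $(\chi,A,Y)$ consisting of a smooth function $\chi:M\to[0,1]$, a smooth real one-form and a smooth vector field. We require $d\chi$, $A$ and $Y$ to be bounded and supported in $Z$, and
\begin{equation}\label{eq:wall}
\norm{d\chi-\iota_YdA}_\infty\le\eps,\qquad \norm{Y}_{C^1}\big(1+\norm{dA}_\infty\big)^{1/2}\le\eps .
\end{equation}
\end{definition}

The first condition implies that $\chi$ varies slowly along field lines, and that $|d\chi|\le\eps$ at the zeros of the field. The second says that the field is strong.

For $Q\subset\Z^n$, let $Z_Q\subset\R^n$ be the set of points at distance at most $2\sqrt n$ from both $Q$ and $\Z^n\setminus Q$. The next theorem is purely geometric and is proved in Section~\ref{sec:proof}.

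\begin{theorem}[Existence of walls]\label{thm:walls}
Let $n\ge3$.
\begin{enumerate}
\item Let $0$ be a regular value of $h\in C^\infty(M)$, and let $Z$ be a compact neighbourhood of $S=h^{-1}(0)$. There is $\Lambda\ge2$ such that for every $m\ge1$ there is a wall in $Z$ of permeability $\Lambda2^{-m}$, with $\norm A_{C^1}\le\Lambda^m$. Outside $Z$, the function $\chi$ is the indicator function of $\{h>0\}$.
\item For every $Q\subset\Z^n$ and $m\ge1$ there is a wall in $Z_Q\subset\R^n$ with the same bounds, where $\Lambda$ depends only on $n$. All derivatives of $A$ are bounded. Moreover $\chi(x)=1$ if $\dist(x,\Z^n\setminus Q)>2\sqrt n$, and $\chi(x)=0$ if $\dist(x,Q)>2\sqrt n$.
\end{enumerate}
\end{theorem}

\subsection{The current through a wall}
In case (1), let $W$ be a relatively compact open neighbourhood of $Z$. In case (2), let $Z=Z_Q$ and let $W$ be its open unit neighbourhood. We write
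\[
\norm\psi_A^2=\norm\psi_{L^2(W)}^2+\norm{D_A\psi}_{L^2(W)}^2 .
\]

\begin{proposition}\label{prop:flux}
For every wall $(\chi,A,Y)$ in $Z$ of permeability $\eps$ and every smooth spinor $\psi$ on $W$ with $\norm\psi_A<\infty$,
\[
|J_\psi(d\chi)|\le C\eps\norm\psi_A^2 .
\]
The constant depends only on $D$, $Z$ and $W$ in case (1), and only on $n$ in case (2).
\end{proposition}

\begin{proof}
Multiply $\psi$ by a fixed cut-off with bounded gradient, supported in $W$ and equal to $1$ on $Z$. This leaves $J_\psi(d\chi)$ unchanged and increases $\norm\psi_A$ by at most a constant factor. In case (2) we also cut off at infinity and pass to the limit at the end. So we may assume $\psi\in C_c^\infty(W)$.

By \eqref{eq:lich},
\[
\norm{\nabla^A\psi}\le C(1+\norm{dA}_\infty)^{1/2}\norm\psi_A .
\]
An integration by parts gives
\[
\cip{\psi}{[D_A,\nabla_Y^A]\psi}=\cip{D_A\psi}{\nabla_Y^A\psi}+\cip{\nabla_Y^A\psi+(\operatorname{div}Y)\psi}{D_A\psi}.
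\]
Comparing with \eqref{eq:comm} and using the second condition in \eqref{eq:wall}, we find
\[
|J_\psi(\iota_YdA)|\le C\norm Y_{C^1}\big(\norm{\nabla^A\psi}+\norm\psi\big)\norm\psi_A\le C\eps\norm\psi_A^2 .
\]
The first condition in \eqref{eq:wall} gives $|J_\psi(d\chi-\iota_YdA)|\le\eps\norm\psi^2$.
\end{proof}

\subsection{Confinement in a Euclidean domain}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The field.} For $j\ge1$ put
\[
\ell_j=\frac{2^{-j}}{30\sqrt n},\qquad Q_j=\{q\in\Z^n:\ \delta(\ell_jq)>2^{-j}\}.
\]
Take the wall of Theorem~\ref{thm:walls}(2) for $Q_j$ and $m=7j$. Let $(\chi_j,A^{(j)},Y_j)$ and $W_j$ be the images of this wall and of $W$ under $x\mapsto\ell_jx$. Since $\delta$ is $1$-Lipschitz,
\[
W_j\subset\{0.9\le2^j\delta\le1.1\},\qquad
\chi_j=\begin{cases}1&\text{if }2^j\delta\ge1.1,\\ 0&\text{if }2^j\delta\le0.9.\end{cases}
\]
The sets $W_j$ are disjoint and locally finite in $\Omega$. We define $A=\sum_jA^{(j)}$. On $W_j$ we have $|A|+|dA|\le C\ell_j^{-2}\Lambda^{7j}$. This is the required bound, with $p=2+7\log_2\Lambda$.

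Rescaling \eqref{eq:wall} and Proposition~\ref{prop:flux} costs one factor $\ell_j^{-1}$. Hence
\begin{gather}
|d\chi_j-\iota_{Y_j}dA|+|Y_j|+|\nabla Y_j|\le C2^{-6j},\label{eq:scaled1}\\
|J_\psi(d\chi_j)|\le C2^{-6j}\big(\norm\psi^2_{L^2(W_j)}+\norm{D_A\psi}^2_{L^2(W_j)}\big).\label{eq:scaled2}
\end{gather}

\emph{The Dirac operator.} Let $\psi\in L^2(\Omega)$ solve $D_A\psi=\pm i\psi$ in the sense of distributions. It is smooth by ellipticity. By \eqref{eq:cont} and \eqref{eq:scaled2},
\[
2\int\chi_j|\psi|^2=|J_\psi(d\chi_j)|\le C2^{-6j}\norm\psi^2 .
\]
Letting $j\to\infty$ gives $\psi=0$. This proves (1).

\emph{The Pauli operator.} Since $D_A^2\ge0$, it suffices to show that every $f\in C_c^\infty(\Omega)$ lies in the closure of $(D_A^2+1)C_c^\infty(\Omega)$. Let $H=\overline{D_A}$ and
\[
\psi_\pm=(H\mp i)^{-1}f,\qquad\psi=\frac{\psi_+-\psi_-}{2i}=(H^2+1)^{-1}f .
\]
Take $j$ so large that $\chi_j=1$ on $\supp f$. On the set $G_j=\{0.55<2^j\delta<0.9\}$, each of $A$, $\chi_j$ and $f$ vanishes. By \eqref{eq:leak} and \eqref{eq:scaled2},
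\[
\norm{\psi_\pm}_{L^2(G_j)}\le C2^{-3j}\norm f .
\]
Choose a smooth $u_j$ with $u_j=1$ for $2^j\delta\ge0.8$, with $u_j=0$ for $2^j\delta\le0.6$, and with $|\partial^\alpha u_j|\le C_\alpha2^{j|\alpha|}$. On $G_j$ we have $D_A^2=-\Delta$ and $(1-\Delta)\psi=0$. The Caccioppoli inequality bounds the $L^2$-norm of $\nabla\psi$ on $\supp du_j$ by $C2^j\norm\psi_{L^2(G_j)}$. Therefore
\[
\norm{(D_A^2+1)(u_j\psi)-f}=\norm{2\nabla u_j\cdot\nabla\psi+(\Delta u_j)\psi}\le C2^{-j}\norm f .
\]
If $\Omega$ is bounded, then $u_j\psi\in C_c^\infty(\Omega)$ and we are done. In general, $A$ and its derivatives are bounded near $\supp u_j$, so that $u_j\psi\in H^2(\R^n)$ by elliptic regularity. A further cut-off at infinity then causes an arbitrarily small error. This proves (2).

\emph{The classical motion.} A solution $x(t)$ has constant speed $v$. The Lorentz equation gives
\[
\frac{d}{dt}\big(\chi_j(x)-\cip{Y_j}{\dot x}\big)=(d\chi_j-\iota_{Y_j}dA)(\dot x)-\cip{\nabla_{\dot x}Y_j}{\dot x}.
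\]
By \eqref{eq:scaled1}, in a time $T$ the quantity $\chi_j(x(t))$ changes by at most $C2^{-6j}(v+Tv+Tv^2)$. If the solution ceased to exist at a finite time, it would converge to a point of $\partial\Omega$. Then $\chi_j(x(t))$ would drop from $1$ to $0$ for all large $j$, which is impossible. This proves (3).
\end{proof}

\begin{rem}[Open question]\label{rem:open}
Necessarily $p\ge2$. Indeed, let $\Omega$ be bounded and smooth, and let $|dA|\le C\delta^{-q}$ with $q<2$. In a gauge where the normal component of $A$ vanishes near $\partial\Omega$, we have $\delta|A|\to0$ at the boundary. By Hardy's inequality, $\sigma(A)$ then has relative bound $0$ with respect to $D_0$ on $C_c^\infty(\Omega)$. Since $D_0$ is not essentially self-adjoint, neither is $D_A$. We do not know whether $p=2$ can be achieved on every smooth bounded domain.
\end{rem}

\subsection{Generic confinement}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
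If $M$ is compact there is nothing to prove. Otherwise fix $N\ge1$, a sign, $f\in C_c^\infty(M)$ and $\eta>0$. Let $\mathcal O$ be the set of $A$ for which some $\phi\in C_c^\infty(M)$ satisfies
\[
\norm{(D_A^N\mp i)\phi-f}<\eta .
\]
This set is open, and we show that it is dense. The theorem then follows from Baire's theorem, by intersecting over $N$, both signs, $\eta=1/k$, and a countable $L^2$-dense set of spinors $f$.

Let a potential $A_0$ and a compact set $K\supset\supp f$ be given. It suffices to find an element of $\mathcal O$ which equals $A_0$ near $K$. Absorbing $\sigma(A_0)$ into $V$, we may assume $A_0=0$.

Choose $h$ with regular value $0$ such that $\{h\ge0\}$ is compact and $h>0$ on $K$. Choose neighbourhoods $Z\subset W$ of $h^{-1}(0)$ as above, disjoint from $K$. Fix real functions $u,\rho\in C_c^\infty(M)$ with $u=1$ near $\{h\ge0\}\cup\overline W$ and $\rho=1$ near $\supp u$.

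Now let $(\chi,A,Y)$ be a wall from Theorem~\ref{thm:walls}(1), of small permeability $\eps$. The symmetric first order operator $\rho D_A\rho$ has compactly supported smooth coefficients. Its minimal and maximal extensions therefore agree \cite{Fr}, so its closure $H$ is self-adjoint. It acts as $D_A$ near $\supp u$.

The roots $z_l$ of $t^N\mp i$ are simple and not real. Write
\[
\frac1{t^N\mp i}=\sum_l\frac{c_l}{t-z_l},\qquad\psi_l=(H-z_l)^{-1}f,\qquad\psi=\sum_lc_l\psi_l .
\]
The norms $\norm{\psi_l}_A$ are bounded independently of the wall. By \eqref{eq:leak} and Proposition~\ref{prop:flux},
\[
\int(1-\chi)|\psi_l|^2\le C\eps .
\]
On a fixed neighbourhood of $\supp du$ we have $\chi=0$, $A=0$ and $(D-z_l)\psi_l=0$. Interior elliptic estimates show that $\psi$ is $O(\eps^{1/2})$ in $C^N$ on $\supp du$. Finally $u\psi\in C_c^\infty(M)$, and
\[
(D_A^N\mp i)(u\psi)-f=[D^N,u]\psi
\]
has norm $O(\eps^{1/2})$. Hence $A\in\mathcal O$ for small $\eps$.
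\end{proof}

\section{Spectral flow and the essential spectrum}\label{sec:sf}

\subsection{The spectral flow of a gauge loop}
Let $H$ be self-adjoint and $E\notin\spec H$. Let $U$ be a unitary operator such that $U^*HU=H+V_U$ with $V_U$ bounded. If $H+tV_U-E$ is Fredholm for $0\le t\le1$, we denote the spectral flow of this path by $\Sf_E(H,U)$. Its endpoints are invertible.

We use the standard properties of the spectral flow \cite{BLP}. It vanishes for a path of invertible operators, and it is additive under direct sums. It is unchanged when $V_U$ varies continuously in norm and the paths remain Fredholm.

Let $n$ be odd and let the $\sigma_j$ act irreducibly. Fix $N$ large and a smooth map $U_0:\R^n\to\mathrm U(N)$, equal to $1$ outside a compact subset of the open unit ball, which generates $\pi_n(\mathrm U(N))\simeq\Z$. Dirac operators are tacitly tensored with $\C^N$. For a ball $B=B(x_0,r)$ put $U(x)=U_0((x-x_0)/r)$. Then
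\begin{equation}\label{eq:VU}
V_U=-iU^*\sigma(dU),\qquad\norm{V_U}\le c_n/r,
\end{equation}
where $c_n=\norm{\sigma(dU_0)}_\infty$. This bound does not involve $A$.

Suppose that $B$ lies in a flat torus $T$ with Dirac operator $H_T$. The spectral flow theorem of Atiyah, Patodi and Singer \cite[Section~7]{APS} identifies $\Sf_E(H_T,U)$, up to sign, with the integral of the odd Chern character of $U$. Thus
\begin{equation}\label{eq:torus}
\Sf_E(H_T,U)=\pm1 .
\end{equation}

\subsection{Computing the spectral flow}
We let $n\ge3$ be odd, and we allow $\Omega$ to be an open subset of either $\R^n$ or $\R^{n-1}\times(\R/3r\Z)$. Assume that $B\subset\Omega$ and that $H=\overline{D_A}$ is self-adjoint.

\begin{lemma}\label{lem:excision}
For $E\notin\spec H$ we have $\Sf_E(H,U)=\pm1$.
\end{lemma}

\begin{proof}
This is the usual rotation argument for excision. Choose a flat torus $T$ containing a copy of $B$. Add a constant to $H_T$ so that $E\notin\spec H_T$.

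Over $B$, a vector of $L^2(\Omega)\oplus L^2(T)$ is a pair of spinors. Let $R_\tau$ rotate this pair by the angle $\tau\in[0,\pi/2]$. Define $U_\tau=R_\tau(U\oplus1)R_\tau^{-1}$ over $B$, and $U_\tau=1$ elsewhere.

As $U-1$ has compact support in $B$, the unitary $U_\tau$ preserves the core $C_c^\infty(\Omega)\oplus C^\infty(T)$. Conjugation by $U_\tau$ changes $H\oplus H_T$ by a smooth matrix function which has compact support in $B$ and depends continuously on $\tau$. By Rellich's theorem such a perturbation is relatively compact. So all the paths are Fredholm, and $\Sf_E(H\oplus H_T,U_\tau)$ is independent of $\tau$. It equals $\Sf_E(H,U)$ at $\tau=0$ and $\Sf_E(H_T,U)$ at $\tau=\pi/2$. Now apply \eqref{eq:torus}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ess}]
\emph{Odd dimensions.} Let $\Omega$ be as in this subsection, and suppose that the interval misses the essential spectrum. Moving $E$ slightly, we may assume that $E\notin\spec H$ and that $[E-a,E+a]$ misses the essential spectrum for some $a>c_n/r$. Write $H=H'+K$, where $K$ is self-adjoint of finite rank and $H'$ has no spectrum in $(E-a,E+a)$.

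We now translate the gauge transformation. Let $U^s$ be the restriction of $U(\,\cdot\,-se_1)$ to $\Omega$, and let $V^s=V_{U^s}$. Each $U^s$ preserves the core $C_c^\infty(\Omega)$. Hence $(U^s)^*HU^s=H+V^s$, even when the translated ball meets $\partial\Omega$. This is where confinement is used.

By \eqref{eq:VU}, the resolvents
\[
G_{t,s}=(H'+tV^s-E)^{-1},\qquad0\le t\le1,\ s\ge0,
\]
exist and have norm at most $(a-c_n/r)^{-1}$. Therefore
\[
H+tV^s-E=(H'+tV^s-E)(1+G_{t,s}K)
\]
is Fredholm. As $V^s$ is norm continuous in $s$, Lemma~\ref{lem:excision} gives $\Sf_E(H,U^s)=\pm1$ for all $s$.

On the other hand, $V^s\to0$ strongly as $s\to\infty$. Put $G=(H'-E)^{-1}$. Since $K$ has finite rank,
\[
(G_{t,s}-G)K=-tG_{t,s}V^sGK\longrightarrow0
\]
in norm, uniformly in $t$. The operator $1+GK$ is invertible because $E\notin\spec H$. So for large $s$ the whole path is invertible and its spectral flow is $0$, a contradiction.

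\emph{Even dimensions.} Let $\Gamma$ be the chirality matrix, which anticommutes with $H=\overline{D_A}$. On $\Omega\times(\R/3r\Z)$ consider $D_A-i\Gamma\partial_{n+1}$. It is a magnetic Dirac operator in odd dimension, and its domain of definition contains a ball of radius $r$. By Fourier decomposition it is essentially self-adjoint, with closure
\[
\bigoplus_{\kappa\in\frac{2\pi}{3r}\Z}(H+\kappa\Gamma),\qquad(H+\kappa\Gamma)^2=H^2+\kappa^2 .
\]
If $H$ had no essential spectrum in $[-c_{n+1}/r,c_{n+1}/r]$, the same would hold for this direct sum. This contradicts the odd case, so we may take $c_n=c_{n+1}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:walls}}\label{sec:proof}

\subsection{Description of the proof}
{\bf Step 1.} We build a field tangent to the level sets of $h$. For $n=3$ it is a superposition of magnetic links, namely the level curves of a Morse function on these surfaces. It satisfies $d\chi=\iota_YdA$ except near the finitely many curves on which it vanishes.

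{\bf Step 2.} We coil these curves. The error term then becomes small.

{\bf Step 3.} We increase the flux, which gives the second condition in \eqref{eq:wall}.

{\bf Step 4.} On the lattice, we check that only finitely many local models occur.

\subsection{A wall with holes}
Choose $\varphi\in C^\infty(M)$ whose restriction to $S$ is a Morse function, with critical points $x_1,\dots,x_L$. Choose disjoint open neighbourhoods $N_l\subset Z$ of these points and diffeomorphisms $\kappa_l$ from $N_l$ onto the unit ball of $\R^n$. We require that $\kappa_l(x_l)=0$ and that the last component of $\kappa_l$ be a constant multiple of $h$. This is possible because $dh(x_l)\ne0$.

Let $G$ and $O$ be the diffeomorphism and the neighbourhood of the origin from Lemma~\ref{lem:coil} in the appendix. Take a smooth $\beta:M\to[0,1]$ which vanishes near each $x_l$, such that $1-\beta$ has compact support in $\bigcup_l\kappa_l^{-1}(O)$.

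Where $dh\ne0$, let $w$ be the orthogonal projection of $\nabla\varphi$ onto $\ker dh$. Then $dh(w)=0$ and $d\varphi(w)=|w|^2$, and $w\ne0$ on $S\cap\supp\beta$. By compactness there is $\eta>0$ such that the collar
\[
\mathcal C=\{x\in Z:\ |h(x)|\le2\eta\}
\]
lies in the interior of $Z$, with $dh\ne0$ on $\mathcal C$ and $w\ne0$ on $\mathcal C\cap\supp\beta$.

Let $\zeta:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,-\eta]$ and to $1$ on $[\eta,\infty)$. Let $\alpha\in C_c^\infty(-2\eta,2\eta)$ satisfy $\alpha'=1$ on $[-\eta,\eta]$. On $\mathcal C$ define
\[
\chi_0=\zeta(h),\qquad a_0=\alpha(h)\,d\varphi,\qquad X_0=-\beta\,\zeta'(h)\frac{w}{|w|^2}.
\]
Extend $a_0$ and $X_0$ by zero, and extend $\chi_0$ by the indicator function of $\{h>0\}$. All three are smooth. Since $da_0=\alpha'(h)\,dh\wedge d\varphi$, we have $\iota_{X_0}da_0=\beta\zeta'(h)\,dh$. Thus
\begin{equation}\label{eq:theta}
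\theta_0:=d\chi_0-\iota_{X_0}da_0=(1-\beta)\,\zeta'(h)\,dh .
\end{equation}

\subsection{Coiling the holes}
Let $\Psi$ be the diffeomorphism of $M$ which equals $\kappa_l^{-1}G\kappa_l$ on $N_l$ and the identity elsewhere. Let $\chi_m$, $a_m$, $X_m$ and $\theta_m$ be the push-forwards of the above objects by $\Psi^m$. Nothing changes outside $Z$, and by naturality
\[
d\chi_m-\iota_{X_m}da_m=\theta_m .
\]
By \eqref{eq:theta}, in the chart $\kappa_l$ the form $\theta_0$ is $dx_n$ times a bounded function supported in $O$. Lemma~\ref{lem:coil} therefore gives
\[
\norm{\theta_m}_\infty\le C2^{-m}.
\]
By the chain rule, the first and second derivatives of $G^{\pm m}$ grow at most exponentially in $m$. Hence there is $\Lambda_0\ge1$ such that for all $m\ge1$
\[
\norm{a_m}_{C^1}+\norm{da_m}_\infty+\norm{X_m}_{C^1}\le\Lambda_0^m .
\]

\subsection{Increasing the flux}
Put $k=4^m\Lambda_0^{3m}$ and $(\chi,A,Y)=(\chi_m,\,ka_m,\,k^{-1}X_m)$. Then $d\chi-\iota_YdA=\theta_m$, and
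\[
\norm Y_{C^1}(1+\norm{dA}_\infty)^{1/2}\le k^{-1}\Lambda_0^m\,(2k\Lambda_0^m)^{1/2}=\sqrt2\cdot2^{-m}.
\]
Moreover $\norm A_{C^1}\le(4\Lambda_0^4)^m$. This proves part (1).

\subsection{Uniformity on the lattice}
Fix $b\in C_c^\infty((-1,1)^n)$ with $b\ge0$ and $\sum_{q\in\Z^n}b(x-q)=1$. For $c\in(0,1)$ put
\[
h_Q(x)=\sum_{q\in Q}b(x-q)-c,\qquad S_Q=h_Q^{-1}(0).
\]
Every point of $S_Q$ is within $\sqrt n$ of both $Q$ and $\Z^n\setminus Q$. So $Z_Q$ contains the unit neighbourhood of $S_Q$.

Call a subset $P\subset\Z^n\cap[-3,3]^n$ a \emph{pattern}. On each cube $q+[-3,3]^n$ with $q\in\Z^n$, the function $h_Q$ is the translate of $h_P$ for the pattern $P=(Q-q)\cap[-3,3]^n$. There are finitely many patterns. By Sard's theorem we can choose $c$ such that $0$ is a regular value of every $h_P$. We can then choose a linear function $\varphi$ which is Morse on each of the compact hypersurfaces $S_P$.

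The form $d\varphi$ is translation invariant. Hence the critical points of $\varphi|_{S_Q}$ have finitely many local types, and their mutual distances are bounded below independently of $Q$. At a critical point $x\in q+[0,1)^n$, choose the chart and the function $\beta$ depending only on $x-q$ and on the pattern at $q$. Take the charts small enough to be disjoint and contained in $Z_Q$.

On unit lattice cubes, the function $h_Q$, the charts and $\beta$ now take finitely many forms up to translation. So one $\eta$ works for all cubes and all $Q$. The preceding three steps are local, and they apply with constants depending only on $n$. For fixed $m$, the form $A$ has finitely many local models, so all its derivatives are bounded.

Finally, $h_Q=1-c$ at distance greater than $2\sqrt n$ from $\Z^n\setminus Q$, and $h_Q=-c$ at distance greater than $2\sqrt n$ from $Q$. This gives the stated values of $\chi$ and proves part (2).\qed

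\appendix
\section{Coiling a knot}

\begin{lemma}\label{lem:coil}
Let $n\ge3$. There are a diffeomorphism $G$ of $\R^n$, equal to the identity outside a compact subset of the open unit ball, and a neighbourhood $O$ of $0$ in that ball, such that for all $m\ge0$
\[
|(G^m)_*dx_n|\le C2^{-m}\quad\text{on }G^m(O).
\]
\end{lemma}

\begin{proof}
Let $\gamma:\R/\ell\Z\to\R^n$ be a smooth convex planar loop, parametrized by arclength, which contains a segment of the $x_n$-axis around $0$. Let $\mathcal N$ be its closed tubular neighbourhood of small radius $\varrho$. The normal of $\gamma$ in its plane and the constant normals to that plane give coordinates
\[
(\vartheta,y)\in(\R/\ell\Z)\times\{y\in\R^{n-1}:|y|\le\varrho\}
\]
on $\mathcal N$. We orient $\gamma$ so that $d\vartheta=dx_n$ on a neighbourhood $O\subset\mathcal N$ of $0$.

Consider the coil
\[
\widetilde\gamma(s)=(2s,y(s)),\qquad y(s)=\frac\varrho2\Big(\cos\frac{2\pi s}\ell,\ \sin\frac{2\pi s}\ell,\ 0,\dots,0\Big).
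\]
It is the $(2,1)$ torus knot in a three-dimensional subspace, and so it is unknotted. By the isotopy extension theorem \cite[Chapter~8]{Hi}, there is a compactly supported diffeomorphism $G$ with $G\circ\gamma=\widetilde\gamma$.

Since $y(s+\ell/2)=-y(s)$, the discs
\[
\mathcal B_s=\{(2s,\,y(s)+v):\ |v|\le\varrho/4\}
\]
are disjoint. They are the fibres of a closed tubular neighbourhood of $\widetilde\gamma$ in the interior of $\mathcal N$. The images under $G$ of the fibres of $\mathcal N$ form a second one. Any two closed tubular neighbourhoods of a compact submanifold are carried onto each other, fibre by fibre, by a compactly supported isotopy fixing the submanifold \cite[Chapters~4 and~8]{Hi}. We may therefore assume that $G$ maps the fibre $\{\vartheta=s\}$ onto $\mathcal B_s$.

Now $G(\mathcal N)\subset\mathcal N$ and $\vartheta\circ G=2\vartheta$ on $\mathcal N$. By induction $(G^m)^*d\vartheta=2^md\vartheta$ on $\mathcal N$, that is,
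\[
(G^m)_*d\vartheta=2^{-m}d\vartheta\quad\text{on }G^m(\mathcal N).
\]
As $d\vartheta$ is bounded on $\mathcal N$ and equals $dx_n$ on $O$, the estimate follows. Conjugating by a dilation places $\mathcal N$ and the support of $G$ inside the unit ball.
\end{proof}

\end{document}
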